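\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title{Lower bound for dilatations from two cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yazdi's lower bound for the dilatation of a pseudo-Anosov map on a surface of genus $g$ with $n$ punctures. The proof uses no algebraic number theory and no Fourier analysis. It also yields the stronger bound that Yazdi conjectured.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=S_{g,n}$ be an oriented surface of genus $g\geq 2$ with $n$ punctures, and write $\chi=\chi(S)=2-2g-n$. A pseudo-Anosov map of $S$ stretches one invariant foliation and contracts another by a factor $\lambda>1$, its dilatation. We write $l_{g,n}$ for the least value of $\log\lambda$ among orientation preserving pseudo-Anosov maps of $S$. This is also the length of the shortest closed Teichm\"uller geodesic in moduli space.

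Penner \cite{Penner} showed that $l_{g,0}$ has order $1/g$, and that
\[ l_{g,n}\geq \frac{\log 2}{12g-12+4n}. \]
Tsai \cite{Tsai} discovered that for fixed $g\geq 2$ the true order is $\log|\chi|/|\chi|$. The constant in her lower bound decays faster than exponentially in $g$. Yazdi \cite{Yazdi} reduced this loss to a power of $g$.

\begin{thm}[Yazdi]\label{yazdi}
For every $\alpha>0$ there is $C=C(\alpha)>0$ such that, for all $g\geq2$ and $n\geq 0$,
\[ l_{g,n}\geq \frac{C}{g^{2+\alpha}}\,\frac{\log|\chi|}{|\chi|}. \]
\end{thm}

He conjectured that $g^{2+\alpha}$ can be replaced by $g$. We prove this directly.

\begin{thm}\label{main}
For all $g\geq 2$ and $n\geq 0$,
\[ l_{g,n}\geq \frac{1}{117\,g}\,\frac{\log|\chi|}{|\chi|}. \]
\end{thm}

\noindent In particular Theorem \ref{yazdi} holds with $C=1/117$ for every $\alpha$.

The idea is as follows. Like Tsai and Yazdi, we find an iterate $f^\nu$ with negative Lefschetz number. This gives a closed path of length $\nu$ in the transition graph of a Markov partition with at most $N=9|\chi|$ rectangles. Both authors then estimate the dilatation of $f^\nu$ and divide by $\nu$, which gives a bound of order $\log N/(\nu N)$. That is why Yazdi needs $\nu$ to be polynomial in $g$, and almost all of his work goes into arranging this. We stay with the graph of $f$ itself and count the paths formed from the short cycle and one other cycle. The result is
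\[ \log\lambda\geq \frac{\log\max\{2,\,N/\nu\}}{2N}. \]
Now $\nu$ is inside the logarithm, so a bound exponential in $g$ is enough. The pigeonhole principle provides one.

We quote two standard results, the existence of small Markov partitions and the Lefschetz--Hopf formula, and prove everything else. An appendix, which the proof does not use, sharpens Theorem \ref{main} further.

\section{Background}

\subsection{Thurston--Nielsen theory}
We regard the punctures as marked points on a closed surface $\Sigma$ of genus $g$, and work with the affine representative of a pseudo-Anosov class (see \cite{Thurston} and \cite[\S4]{FLM}). Thus $\Sigma$ has a Euclidean cone metric with a horizontal and a vertical foliation, and away from the cone points $f$ is locally of the form
\[ (x,y)\mapsto \pm(\lambda x,\,y/\lambda)+\text{constant}. \]
The angle at a point $p$ is $m\pi$ for some integer $m\geq1$, with $m=2$ at a regular point. There are $m$ horizontal and $m$ vertical prongs at $p$. They alternate, and they cut a small disk about $p$ into $2m$ open \textbf{quadrants}.

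\subsection{Previous bounds for dilatations}
The closest earlier work is \cite{Tsai} and \cite{Yazdi}. Yazdi finds $\nu\leq(2g)^{2+\alpha}$, for large $g$, by studying the action on homology in two cases. If some eigenvalue lies off the unit circle, he combines Dobrowolski's theorem \cite{Dob} with a Fej\'er kernel argument. Otherwise he uses Kronecker's theorem, cyclotomic polynomials, the growth of Euler's function and Newton's identities. Dimitrov's later proof of the Schinzel--Zassenhaus conjecture \cite{Dim} improves the estimate in the first case, but the exponent $2+\alpha$ comes from the second. We need neither case.

Of our three lemmas, Lemma \ref{index} is essentially Tsai's \cite[Lemma 3.1]{Tsai}. Lemma \ref{pigeon} is Dirichlet's pigeonhole argument, which Yazdi takes from \cite{Mont} and uses only for finitely many small genera. Lemma \ref{cycles} replaces Tsai's matrix estimate. Bounding a spectral radius by a pair of intersecting cycles is a familiar device, and is a basic case of McMullen's theory of clique polynomials \cite{McM}; see also \cite{HS}. What is new here, as far as we know, is the observation that this device removes the need for a small $\nu$.

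\subsection{Markov partition}
A \textbf{Markov partition} for $f$ is a cover of $\Sigma$ by rectangles $R_1,\dots,R_k$ with horizontal and vertical sides, whose interiors are embedded and pairwise disjoint. The union of the vertical sides must be mapped into itself by $f$, and the union of the horizontal sides by $f^{-1}$. The \textbf{transition matrix} $M$ has as its $(i,j)$ entry the number of components of $\Int R_i\cap f^{-1}(\Int R_j)$. The \textbf{transition graph} $G$ has vertices $1,\dots,k$ and $M_{ij}$ edges from $i$ to $j$. All paths are directed, and closed paths have positive length. The entry $(M^t)_{ij}$ counts the paths of length $t$ from $i$ to $j$.

\begin{thm}[Bestvina--Handel \cite{BH}; for this formulation see {\cite[\S4]{FLM}}]\label{markov}
Every pseudo-Anosov map of $S$ has a Markov partition with at most $9|\chi|$ rectangles. Its transition graph is strongly connected, and its transition matrix has spectral radius $\lambda$.
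\end{thm}

\subsection{Lefschetz number}
Let $A\in GL(2g,\mathbb Z)$ be the action of $f$ on $H_1(\Sigma;\mathbb Z)$. The \textbf{index} of an isolated fixed point of a map $h$ is the winding number of $z-h(z)$ along a small circle about the point, in any local coordinate $z$. The \textbf{Lefschetz--Hopf formula} \cite[Chapter VII]{Dold} says that if the fixed points of $f^\nu$ on $\Sigma$ are isolated, then their indices add up to the Lefschetz number $2-\Tr A^\nu$.

\begin{lem}[after Tsai]\label{index}
Let $\nu\geq1$, and suppose that $G$ has no closed path of length $\nu$. Then every fixed point of $f^\nu$ is isolated and has index $1$. Consequently
\[ 2-\Tr A^\nu=\#\Fix(f^\nu)\geq0. \]
\end{lem}

\begin{proof}
Put $h=f^\nu$, and let $B$ be the union of the sides of the rectangles. We claim that $\Int R_i\cap h^{-1}(\Int R_i)$ is empty for every $i$. Otherwise this open set contains a point $x$ outside the nowhere dense set $\bigcup_{j=0}^{\nu}f^{-j}(B)$, and the rectangles visited by $x,f(x),\dots,f^\nu(x)$ give a closed path of length $\nu$.

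Let $p$ be a fixed point of $h$, with angle $m\pi$. Since $B$ is a finite union of horizontal and vertical segments, near $p$ it is contained in the prongs at $p$. So each sufficiently small quadrant at $p$ lies in the interior of one rectangle, and by the claim it is disjoint from its image. Now $h$ preserves orientation and takes horizontal prongs to horizontal prongs, so it shifts the $2m$ quadrants cyclically by an even number of steps. This number is nonzero modulo $2m$. Hence no quadrant is sent to itself or to an adjacent one.

Choose a coordinate $z$ centered at $p$ in which the prongs are straight rays. For small $z\neq0$, we have shown that $h(z)$ is not on the ray through $z$. Thus $z-t\,h(z)\neq0$ for $0\leq t\leq 1$. It follows that $p$ is isolated, and that $z-h(z)$ has the same winding number as $z$, namely $1$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}
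Let $f$ be a pseudo-Anosov map of $S$ with dilatation $\lambda$. Take the Markov partition of Theorem \ref{markov} and put $N=9|\chi|$. By Lemma \ref{pigeon} below there is $1\leq\nu\leq 36^g$ with $\Tr A^\nu>g\geq2$. By Lemma \ref{index}, $G$ has a closed path of length $\nu$. Lemma \ref{cycles} below then gives
\[ 2\leq\lambda^{2N}\qquad\text{and}\qquad N\leq \nu\,\lambda^{2N}. \]
The first inequality shows that $\nu\leq 2^{6g}\leq\lambda^{12gN}$. Substituting in the second, we get $N\leq\lambda^{(12g+2)N}\leq\lambda^{13gN}$. Therefore
\[ \log\lambda\geq\frac{\log N}{13gN}\geq\frac{1}{117\,g}\,\frac{\log|\chi|}{|\chi|}. \qedhere \]
\end{proof}

It remains to prove the two lemmas.

\begin{lem}[Dirichlet]\label{pigeon}
For any $A\in GL(2g,\mathbb Z)$ there is $1\leq\nu\leq36^g$ with $\Tr A^\nu>g$.
\end{lem}

\begin{proof}
Let $\mu_1,\dots,\mu_{2g}$ be the eigenvalues of $A$. Divide $\mathbb C\setminus\{0\}$ into six half-open sectors of angle $\pi/3$. Among the exponents $0,1,\dots,6^{2g}$ there are two, $s<t$, such that for every $j$ the numbers $\mu_j^s$ and $\mu_j^t$ lie in the same sector. Put $\nu=t-s$. Then $|\arg\mu_j^\nu|<\pi/3$ for every $j$, and the AM--GM inequality gives
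\[ \Tr A^\nu=\sum_j\operatorname{Re}\mu_j^\nu>\frac12\sum_j|\mu_j|^\nu\geq g\,|\det A|^{\nu/(2g)}=g. \qedhere \]
\end{proof}

\begin{lem}\label{cycles}
Let $G$ be a finite strongly connected directed graph with at most $N$ vertices, whose adjacency matrix $M$ has spectral radius $\lambda>1$. If $G$ has a closed path of length $\nu$, then
\[ \lambda^{2N}\geq\max\{2,\,N/\nu\}. \]
\end{lem}

\begin{proof}
Let $\gamma$ be a shortest closed path. It is an embedded cycle, of length $a\leq\min\{\nu,N\}$. Since $\lambda>1$, the graph is not just this cycle. By strong connectivity, some edge $e$ not on $\gamma$ starts at a vertex $v$ of $\gamma$. Following $e$ by a shortest path back to $v$ gives a closed path $\delta$ of length $b\leq N$.

Base $\gamma$ at $v$, put $q=\lfloor N/a\rfloor\geq1$, and consider the closed paths
\[ \gamma^i\,\delta\,\gamma^{q-i},\qquad 0\leq i\leq q. \]
They are distinct, because the $i$-th one first uses $e$ at step $ia+1$. They all have length $t=qa+b\leq 2N$, so $(M^t)_{vv}\geq q+1$. The spectral radius of a nonnegative matrix is at least each of its diagonal entries. Hence
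\[ \lambda^{2N}\geq\lambda^t\geq q+1\geq\max\{2,\,N/\nu\}. \qedhere \]
\end{proof}

This completes the proof of Theorem \ref{main}, and with it that of Theorem \ref{yazdi}.

\appendix
\section{Sharpening the lower bound}

The exact count of fixed points in Lemma \ref{index} allows us to replace $36^g$ by $16g$. The degree comparison below is in the spirit of Fuller's theorem on periodic points \cite{Fuller}. Chas \cite[Theorem H]{Chas} obtained a closely related linear bound, $4g+2$, for minimum periods on surfaces with boundary, using the Thurston--Nielsen classification and Nielsen fixed point theory.

\begin{prop}
For $g\geq 2$ and $n\geq 0$, the graph $G$ has a closed path of length at most $16g$. Hence
\[ l_{g,n}\geq\frac{1}{18|\chi|}\,\log\max\Big\{2,\ \frac{|\chi|}{2g}\Big\}. \]
\end{prop}

\begin{proof}
The second statement follows from the first by Lemma \ref{cycles}. Put $K=16g$, and suppose that $G$ has no closed path of length at most $K$. By Lemma \ref{index}, $f$ has finitely many periodic orbits of length at most $K$. Call their lengths $d_1\leq\dots\leq d_r$, and set $d_{r+1}=K+1$. The same lemma gives
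\[ 2-\Tr A^\nu=\sum_{i\leq r,\ d_i\mid\nu}d_i\qquad(1\leq\nu\leq K). \]
Multiply by $z^\nu/\nu$, sum over $\nu$ and exponentiate. Writing $P_j(z)=\det(I-zA)\prod_{i\leq j}(1-z^{d_i})$, we obtain for $0\leq j\leq r$ the congruence of power series
\begin{equation}\label{zeta}
\frac{P_j(z)}{(1-z)^2}\equiv\prod_{j<i\leq r}\frac{1}{1-z^{d_i}}\pmod{z^{K+1}}.
\end{equation}
So $z^{d_{j+1}}$ divides $P_j(z)-(1-z)^2$. Since $2g>2$, this is a nonzero polynomial of degree $2g+d_1+\dots+d_j$, and therefore $d_{j+1}\leq 2g+d_1+\dots+d_j$. We get in turn $d_1\leq2g$, $d_2\leq4g$ and $d_3\leq8g$. None of these can equal $K+1$, so $r\geq3$.

Now $Q(z)=P_3(z)/(1-z)^2$ is a polynomial of degree at most $16g-2$, and $Q(1)=0$ because $(1-z)^3$ divides $P_3$. But \eqref{zeta} shows that $Q$ has constant term $1$ and no negative coefficient. This is a contradiction.
\end{proof}

\end{document}
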